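\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sb}{\mathbb S}
\newcommand{\VV}{\mathbb V}
\newcommand{\Nc}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\db}{\mathrm{db}}
\newcommand{\slb}{\mathrm{sb}}
\newcommand{\mb}{\mathrm{mb}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of asymptotic normality for disjoint and sliding block maxima estimators}
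\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Zanger proved that probability weighted moment estimators based on disjoint or sliding block maxima are asymptotically normal, for stationary as well as piecewise stationary time series, and that sliding blocks never give a larger asymptotic covariance matrix. A short and elementary proof of their theorem is provided. The estimation error is written as a Lebesgue integral of a polynomial in the empirical distribution function, and is then linearized by a pointwise second moment bound. No functional limit theorem is needed. Their weak convergence theorem for the empirical process receives a separate short proof, by reduction to Donsker's theorem. In both results, the assumptions on absolute regularity, on an auxiliary block length and on the absence of ties are dropped.
\end{abstract}

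\section{Introduction}

Seasonal maxima of environmental variables are routinely analyzed by fitting a generalized extreme value (GEV) distribution, often by the probability weighted moment (PWM) method \cite{HWW85}. Asymptotic theory for that method with a growing block size was developed in \cite{FdH15}, for disjoint blocks of independent observations. For stationary time series, several estimators are known to become more efficient when the block slides through the sample \cite{RSF09,BS18,ZVB21}. B\"ucher and Zanger \cite{BZ23} established this for the PWM estimator. They also showed that it remains true for data obtained by concatenating independent seasons, although the sliding block maxima are then no longer identically distributed. Their main result is Theorem~3.5 on the empirical PWMs, together with its Corollary~3.6 on the GEV parameters. (We use the numbering of the arXiv version.)

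The proof in \cite{BZ23} combines a functional limit theorem for the empirical process (Theorem~2.6 there), a central limit theorem for unbounded functions of block maxima (Theorem~8.1), and a linearization based on counting ties and on continuity in Wasserstein space (Proposition~8.2). It is supported by thirteen supplementary lemmas and by results from \cite{BS14,ZVB21}, among others. A second route, through a limit theory for U-statistics of block maxima, was found in \cite{BSt24}. It is worked out there for the PWM of order one, under absolute regularity and without ties, and the general theory is extended separately to strong mixing and to piecewise stationarity. The later paper \cite{BSt26} refers to \cite{BZ23} for the linearization. Another proof of the variance inequality, based on the maximal correlation of the Marshall--Olkin distribution, is given in \cite{BStMO}.

The contribution of the present paper is a proof of the full theorem that needs none of this machinery. The $k$th empirical PWM is, up to a constant, the mean of a distribution function which is a polynomial in the empirical distribution function. Its linearization error is therefore governed by the \emph{integral} of the squared empirical process. The expectation of that integral involves only covariances of two indicators, and the moment and mixing conditions of \cite{BZ23} are just what is needed to bound it. What remains is a central limit theorem for bounded real random variables. Both kinds of blocks and both sampling schemes are handled together.

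The individual tools are classical. Linearizing an L-statistic through an integral of its empirical distribution function is a standard approach, see \cite{Boo79}, and the representation of PWMs by expected maxima is also the starting point in \cite{BSt24}. Integrated pointwise variance bounds are familiar from the empirical central limit theorem in $L^1$ \cite{dBGM99,Ded09}. We also use that a sliding blocks mean is an average of shifted disjoint blocks means. This device goes back at least to \cite[Section~5]{Hoe63}, and the fact that the variance inequality rests on stationarity is known from \cite[Section~2.1]{DN21} and \cite[Lemma~A.10]{ZVB21}. Further credits are given next to the lemmas. Apart from the moment formulas of the GEV distribution, only textbook results are used without proof.

Section~\ref{sec:ss} introduces the model and the empirical process, and Section~\ref{sec:pwm} states the main theorem. A discussion follows in Section~\ref{sec:con}. The theorems are proved in Section~\ref{sec:proofs}, from lemmas that are proved in Section~\ref{sec:aux}. Limits refer to $n\to\infty$ by default.

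\section{Two sampling schemes and a general limit theorem}\label{sec:ss}

For $\gamma\in\R$, let $G=G_\gamma$ be the standard GEV distribution function, given by $G(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\}$ where $1+\gamma x>0$, and by $0$ or $1$ elsewhere. Here and below, expressions at $\gamma=0$ are defined by continuity.

\begin{condition}[Max-domain of attraction]\label{cond:mda}
The series $(X_t)_{t\in\mathbb Z}$ is strictly stationary with a continuous marginal distribution function. There are $a_r>0$ and $b_r\in\R$ such that, for all $s>0$ and as $r\to\infty$,
\[
\frac{a_{\ip{rs}}}{a_r}\to s^\gamma,\qquad
\frac{b_{\ip{rs}}-b_r}{a_r}\to\frac{s^\gamma-1}{\gamma},\qquad
Z_r:=\frac{\max(X_1,\dots,X_r)-b_r}{a_r}\dto Z\sim G.
\]
\end{condition}

Let $r=r_n$ be the block size and $m=\ip{n/r}$. We call $\{(h-1)r+1,\dots,hr\}$ the $h$th season.

\begin{condition}[Observation scheme]\label{cond:obs}
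The data are the first $n$ terms of a sequence $(Y_t)_{t\ge1}$ of one of the following types.
\begin{itemize}
\item[(S1)] $Y_t=X_t$ for all $t$.
\item[(S2)] The vectors $(Y_{(h-1)r+1},\dots,Y_{hr})$, $h\in\N$, are independent copies of $(X_1,\dots,X_r)$.
\end{itemize}
\end{condition}

Let $\alpha(\ell)$ be the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\sigma(X_t:t\le0)$ and $B\in\sigma(X_t:t\ge\ell)$.

\begin{condition}[Block size and mixing]\label{cond:mix}
We have $r\to\infty$, $r=o(n)$ and $(n/r)^{1+\omega}\alpha(r)\to0$ for some $\omega>0$.
\end{condition}

These conditions are all imposed in \cite{BZ23}. That paper additionally excludes ties, requires a rate for the $\beta$-mixing coefficients, and assumes further rates for $\alpha(\ell_n)$ along some sequence $\ell_n=o(r)$.

\subsection{The two block maxima samples}

For $j\in\N$, let
\[
M_{r,j}=\max(Y_j,\dots,Y_{j+r-1}),\qquad Z_{r,j}=\frac{M_{r,j}-b_r}{a_r},\qquad H_{r,j}(x)=\PP(Z_{r,j}\le x).
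\]
Each $H_{r,j}$ is continuous, because the $Y_t$ have no atoms. The disjoint ($\mb=\db$) and the sliding ($\mb=\slb$) block maxima sample is $(M_{r,j})_{j\in I}$, where
\begin{align*}
I&=\{1,r+1,\dots,(m-1)r+1\}, & J&=\{1\} &&\text{for }\mb=\db,\\
I&=\{1,\dots,n-r+1\}, & J&=\{1,\dots,r\} &&\text{for }\mb=\slb.
\end{align*}
The set $J$ lists the starting points within the first season. Write $N=|I|$.

Two blocks whose starting points are about $\xi r$ apart will be seen to have the joint limit distribution function
\[
G_{\gamma,\xi}(x,y)=\{G(x)G(y)\}^{\xi\wedge1}\,G(x\wedge y)^{1-(\xi\wedge1)},\qquad \xi\ge0,
\]
where $0^0=1$. Let $(Z_{1\xi},Z_{2\xi})\sim G_{\gamma,\xi}$.

\subsection{The empirical process of rescaled block maxima}

Define
\[
\hat H_r^{(\mb)}(x)=\frac1N\sum_{j\in I}\ind(Z_{r,j}\le x),\qquad
\bar H_r^{(\mb)}=\frac1{|J|}\sum_{j\in J}H_{r,j},\qquad
\HH_r^{(\mb)}=\sqrt{\frac nr}\big(\hat H_r^{(\mb)}-\bar H_r^{(\mb)}\big).
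\]
As in the proofs of \cite{BZ23}, the centering is the distribution function of $Z_r$, except for sliding blocks under (S2). The following result contains Theorem~2.6 of that paper. It will not be needed for the PWM estimators.

\begin{theorem}\label{theo:emp}
Under Conditions~\ref{cond:mda}--\ref{cond:mix}, for $\mb\in\{\db,\slb\}$,
\[
\HH_r^{(\mb)}\dto\CC^{(\mb)}\circ G\qquad\text{in }\ell^\infty(\R),
\]
and almost all paths of the limit are bounded and continuous. Here $\CC^{(\db)}$ is a standard Brownian bridge, and $\CC^{(\slb)}$ is a centered Gaussian process that vanishes at $0$ and $1$ and satisfies
\[
\Cov\big(\CC^{(\slb)}(u),\CC^{(\slb)}(v)\big)=2\Big(\frac{uv-u\wedge v}{\log(u\vee v)}-uv\Big),\qquad u,v\in(0,1).
\]
For all $u_1,\dots,u_d\in(0,1)$, in the Loewner order,
\[
\Cov\big(\CC^{(\slb)}(u_1),\dots,\CC^{(\slb)}(u_d)\big)\le_L\Cov\big(\CC^{(\db)}(u_1),\dots,\CC^{(\db)}(u_d)\big).
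\]
\end{theorem}

\section{PWM estimators based on disjoint and sliding blocks}\label{sec:pwm}

The $k$th PWM of a continuous distribution function $F$ with finite mean is $\beta_k(F)=\int xF^k(x)\diff F(x)$. For $\gamma<1$, let $\beta_{\theta_r,k}$ be the $k$th PWM of $x\mapsto G((x-b_r)/a_r)$, the GEV distribution with parameter $\theta_r=(b_r,a_r,\gamma)'$. With $M_{(1)}\le\dots\le M_{(N)}$ the ordered block maxima sample, the estimator of \cite{LMW79} is
\[
\hat\beta_{r,k}^{(\mb)}=\sum_{i=1}^N\pi_{i,k}M_{(i)},\qquad
\pi_{i,k}=\frac1N\binom{i-1}k\Big/\binom{N-1}k,\qquad k\in\{0,1,2\}.
\]

\subsection{Asymptotic normality of the empirical PWMs}

The next two conditions are Conditions~3.2 and~3.3 of \cite{BZ23}.

\begin{condition}[Bias]\label{cond:bias}
For $k\in\{0,1,2\}$, and for the method $\mb$ and scheme $\mathrm S\in\{\mathrm{S1},\mathrm{S2}\}$ at hand, $\sqrt{n/r}\,\{\beta_k(\bar H_r^{(\mb)})-\beta_k(G)\}$ converges to some $B_k^{(\mb,\mathrm S)}\in\R$.
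\end{condition}

\begin{condition}[Uniform integrability]\label{cond:mom}
We have $\limsup_{r\to\infty}\E|Z_r|^{2+\nu}<\infty$ for some $\nu>2/\omega$.
\end{condition}

Let $f_0(x)=x$ and $f_k(x)=xG^k(x)+k\,\E[ZG^{k-1}(Z)\ind(Z>x)]$ for $k\in\{1,2\}$.

\begin{theorem}[Main theorem]\label{theo:pwm}
Assume Conditions~\ref{cond:mda}--\ref{cond:mix}, \ref{cond:bias} and~\ref{cond:mom}, with $\gamma<1/2$. For $\mb\in\{\db,\slb\}$ and $\mathrm S\in\{\mathrm{S1},\mathrm{S2}\}$,
\[
\bigg(\sqrt{\frac nr}\;\frac{\hat\beta^{(\mb)}_{r,k}-\beta_{\theta_r,k}}{a_r}\bigg)_{k=0,1,2}
\dto\Nc_3\big(\bm B^{(\mb,\mathrm S)},\bm\Omega^{(\mb)}\big),
\]
where $\bm B^{(\mb,\mathrm S)}=(B_k^{(\mb,\mathrm S)})_{k=0,1,2}$ and
\[
\bm\Omega^{(\db)}_{k,k'}=\Cov\big(f_k(Z),f_{k'}(Z)\big),\qquad
\bm\Omega^{(\slb)}_{k,k'}=2\int_0^1\Cov\big(f_k(Z_{1\xi}),f_{k'}(Z_{2\xi})\big)\diff\xi.
\]
In addition, $\bm\Omega^{(\slb)}\le_L\bm\Omega^{(\db)}$.
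\end{theorem}

\subsection{Application: estimation of the GEV parameters}

For $\gamma<1$, put
\[
g_1(\gamma)=\frac{3^\gamma-1}{2^\gamma-1},\qquad
g_2(\gamma)=\frac{\gamma}{\Gamma(1-\gamma)(2^\gamma-1)},\qquad
g_3(\gamma)=\frac{1-\Gamma(1-\gamma)}\gamma.
\]
Define $\phi=(\phi_1,\phi_2,\phi_3)'$ by
\[
\phi_1=g_1^{-1}\Big(\frac{3\beta_2-\beta_0}{2\beta_1-\beta_0}\Big),\qquad
\phi_2=g_2(\phi_1)(2\beta_1-\beta_0),\qquad
\phi_3=\beta_0+\phi_2\,g_3(\phi_1)
\]
on the open set of those $(\beta_0,\beta_1,\beta_2)$ for which $2\beta_1>\beta_0$ and the argument of $g_1^{-1}$ lies in $(1,2)$. This map sends the first three PWMs of a GEV distribution with $\gamma<1$ to its shape, scale and location \cite{HWW85}. The PWM estimator $(\hat\gamma_r^{(\mb)},\hat a_r^{(\mb)},\hat b_r^{(\mb)})'$ is the value of $\phi$ at the empirical PWMs.

\begin{corollary}\label{cor:pwm}
In the setting of Theorem~\ref{theo:pwm}, the PWM estimator is well defined with probability tending to one, and
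\[
\sqrt{\frac nr}\Big(\hat\gamma_r^{(\mb)}-\gamma,\ \frac{\hat a_r^{(\mb)}-a_r}{a_r},\ \frac{\hat b_r^{(\mb)}-b_r}{a_r}\Big)'
\dto\Nc_3\big(\bm C\bm B^{(\mb,\mathrm S)},\bm\Sigma^{(\mb)}\big).
\]
Here $\bm C$ is the Jacobian of $\phi$ at $(\beta_k(G))_{k=0,1,2}$, and $\bm\Sigma^{(\mb)}=\bm C\bm\Omega^{(\mb)}\bm C'$ satisfies $\bm\Sigma^{(\slb)}\le_L\bm\Sigma^{(\db)}$.
\end{corollary}

\section{Conclusion and discussion}\label{sec:con}

Theorems~2.6 and~3.5 and Corollary~3.6 of \cite{BZ23} hold with unchanged conclusions under a subset of the original assumptions. The proofs become shorter for the following reasons.
\begin{itemize}
\item[(a)] The linearization error is bounded in expectation, one level $x$ at a time. Hence the main theorem requires no tightness, coupling, Wasserstein consistency or Hoeffding decomposition. The same bound permits truncation, so the central limit theorem is needed only for bounded summands.
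\item[(b)] The integral representation \eqref{eq:repr} is exact for every sample. The many ties among sliding block maxima need no treatment, and the argument is the same for every order $k$.
\item[(c)] The sampling scheme enters only through periodicity, mixing at lag $r$, the limit law of two blocks and a moment bound. The four combinations of method and scheme can thus share one proof.
\item[(d)] Under both schemes, the sliding blocks process is, up to a boundary term, an average of empirical processes of stationary disjoint blocks samples. The triangle inequality then gives the variance inequality, and it reduces tightness in Theorem~\ref{theo:emp} to the disjoint case.
\end{itemize}

\section{Proofs}\label{sec:proofs}

The proofs of the two theorems can be read independently. The main theorem uses Lemmas~\ref{lem:two}--\ref{lem:mom}, while Theorem~\ref{theo:emp} uses Lemmas~\ref{lem:two}, \ref{lem:clt} and~\ref{lem:coup}. We drop the index $\mb$ where possible. The symbol $\lesssim$ denotes an inequality that holds for large $n$, up to a constant that does not depend on $n$, on time indices or on the level $x$.

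Under both schemes, the law of $(Y_t)$ is invariant under a shift by $r$. Further, events in $\sigma(Y_t:t\le s)$ and $\sigma(Y_t:t\ge s+r)$ are independent up to an error of at most $\alpha(r)$; under (S2), they are exactly independent. By Ibragimov's inequality \cite[Theorem~17.2.1]{IL71}, complex random variables $U$ and $V$ that are measurable with respect to these two $\sigma$-fields satisfy
\begin{equation}\label{eq:ibr}
|\E[UV]-\E[U]\E[V]|\le16\,\alpha(r)\|U\|_\infty\|V\|_\infty.
\end{equation}

The set $I^+=\{j+(h-1)r:j\in J,\ 1\le h\le m\}$ contains $I$ and has fewer than $|J|$ further elements. Hence $N\sim m|J|$ and, with constants $c_n\to1$,
\begin{equation}\label{eq:edge}
\sup_{x\in\R}|\HH_r(x)-c_n\Sb_r(x)|\lesssim m^{-1/2},
\end{equation}
where
\begin{equation}\label{eq:avg}
\Sb_r=\frac1{|J|}\sum_{j\in J}\Sb_{r,j},\qquad
\Sb_{r,j}(x)=\frac1{\sqrt m}\sum_{h=1}^m\big\{\ind(Z_{r,j+(h-1)r}\le x)-H_{r,j}(x)\big\}.
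\end{equation}
Finally, put
\[
K_\xi(x,y)=G_{\gamma,\xi}(x,y)-G(x)G(y),\qquad K^{(\db)}=K_0,\qquad K^{(\slb)}=2\int_0^1K_\xi\diff\xi,
\]
and note that $K_\xi=0$ for $\xi\ge1$.

\begin{proof}[Proof of Theorem~\ref{theo:emp}]
If $u=G(x)\le v=G(y)$, then $K_\xi(x,y)=uv^\xi-uv$. Thus $K^{(\mb)}$ is the covariance function of $\CC^{(\mb)}\circ G$. Lemma~\ref{lem:clt}, applied to finitely supported measures, gives convergence of the finite-dimensional distributions and the Loewner inequality.

Let $w^G_\delta(f)=\sup\{|f(x)-f(y)|:|G(x)-G(y)|<\delta\}$. The real line is totally bounded for the semimetric $|G(x)-G(y)|$. By \eqref{eq:edge} and the equicontinuity criterion \cite[Section~1.5]{VW96}, weak convergence to a limit with uniformly continuous paths for this semimetric follows from
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E[w_\delta^G(\Sb_r)]=0.
\end{equation}
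Such paths are bounded and continuous.

Let $w_\delta$ be the ordinary modulus of continuity on $[0,1]$, and let $e_p(\delta)$ be its expectation for the empirical process of $p$ independent uniform variables. By the Dvoretzky--Kiefer--Wolfowitz inequality, the suprema of these processes are uniformly integrable. So $e_p(\delta)$ is bounded in $p$ and $\delta$, and Donsker's theorem gives $e(\delta):=\limsup_{p\to\infty}e_p(\delta)\to0$ as $\delta\downarrow0$.

Almost surely $\Sb_{r,j}=\VV_j\circ H_{r,j}$, where $\VV_j$ is the empirical process of the uniform variables $H_{r,j}(Z_{r,j+(h-1)r})$, $1\le h\le m$. Split these according to the parity of $h$. Within each half, the blocks are more than $r$ time steps apart. Apply Lemma~\ref{lem:coup} to each half, with $a=\alpha(r)$ and $L=\lceil m^{(1+\omega)/2}\rceil$. Since $\sqrt m\{1/L+L\alpha(r)\}\to0$, we obtain, uniformly in $j$,
\[
\E[w_{3\delta}(\VV_j)]\le2e(4\delta)+o(1)\qquad\text{for every }\delta>0.
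\]
If $\|H_{r,j}-G\|_\infty\le\delta$, then $w^G_\delta(\Sb_{r,j})\le w_{3\delta}(\VV_j)$. The remaining $j$ form a vanishing proportion of $J$ by Lemma~\ref{lem:two}, and they satisfy $\E[w^G_\delta(\Sb_{r,j})]\le\E[w_3(\VV_j)]\lesssim1$. As $w_\delta^G$ is a seminorm, \eqref{eq:avg} yields $\limsup_n\E[w^G_\delta(\Sb_r)]\le2e(4\delta)$, which proves \eqref{eq:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pwm}]
\emph{Step 1: an exact representation.} Fix $k$, and let $\tilde\beta_{r,k}$ be the empirical PWM of $(Z_{r,j})_{j\in I}$. The weights $\pi_{i,k}$ sum to $1/(k+1)=\int G^k\diff G$, so that
\begin{equation}\label{eq:equiv}
\frac{\hat\beta_{r,k}-\beta_{\theta_r,k}}{a_r}
=\big\{\tilde\beta_{r,k}-\beta_k(\bar H_r)\big\}+\big\{\beta_k(\bar H_r)-\beta_k(G)\big\}.
\end{equation}
Condition~\ref{cond:bias} takes care of the second term. For the first, consider the polynomial
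\begin{equation}\label{eq:Q}
Q_N(u)=\prod_{l=0}^k\frac{Nu-l}{N-l}=u\prod_{l=1}^k\Big\{u-\frac{l(1-u)}{N-l}\Big\}.
\end{equation}
We have $Q_N(i/N)=\binom i{k+1}/\binom N{k+1}$, and hence $Q_N(i/N)-Q_N((i-1)/N)=(k+1)\pi_{i,k}$. Therefore $Q_N\circ\hat H_r$ is a distribution function with mean $(k+1)\tilde\beta_{r,k}$, whether or not there are ties. Since $\bar H_r$ is continuous, $\bar H_r^{k+1}$ has mean $(k+1)\beta_k(\bar H_r)$, which is finite for large $n$ by \eqref{eq:unif} below. The identity $\int x\diff F_1-\int x\diff F_2=\int(F_2-F_1)\diff x$ now gives
\begin{equation}\label{eq:repr}
\tilde\beta_{r,k}-\beta_k(\bar H_r)=-\frac1{k+1}\int_\R\big\{Q_N(\hat H_r(x))-\bar H_r^{k+1}(x)\big\}\diff x.
\end{equation}

\emph{Step 2: linearization.} By \eqref{eq:Q} and Taylor's formula, uniformly in $u,v\in[0,1]$,
\[
\big|Q_N(u)-v^{k+1}-(k+1)v^k(u-v)\big|\lesssim(u-v)^2+u(1-u)/N.
\]
Insert $u=\hat H_r(x)$ and $v=\bar H_r(x)$, and use $N\ge m$ and $|\bar H_r^k-G^k|\le k|\bar H_r-G|$. Then
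\begin{align*}
&\E\Big|\sqrt{\frac nr}\big\{\tilde\beta_{r,k}-\beta_k(\bar H_r)\big\}+\int G^k\HH_r\diff x\Big|\\
&\qquad\lesssim\frac1{\sqrt m}\int\E\big[\HH_r^2+\hat H_r(1-\hat H_r)\big]\diff x+\|\bar H_r-G\|_\infty\int\E|\HH_r|\diff x.
\end{align*}
Both integrals on the right are bounded by Lemma~\ref{lem:mom}, and $\|\bar H_r-G\|_\infty\to0$ by Lemma~\ref{lem:two}. With \eqref{eq:equiv}, it follows that
\begin{equation}\label{eq:lin}
\sqrt{\frac nr}\;\frac{\hat\beta_{r,k}-\beta_{\theta_r,k}}{a_r}=B_k^{(\mb,\mathrm S)}-\int G^k\HH_r\diff x+o_\PP(1).
\end{equation}

\emph{Step 3: the limit.} Fix $\lambda\in\R^3$, and let $\psi=\sum_k\lambda_kG^k$ and $f=\sum_k\lambda_kf_k$. By the product rule, $f_k$ is locally absolutely continuous with derivative $G^k$. Hence
\[
f(z)-\E[f(Z)]=-\int\psi(x)\{\ind(z\le x)-G(x)\}\diff x.
\]
The function $\{G(1-G)\}^{1/2}$ is integrable because $\gamma<1/2$. By the Cauchy--Schwarz inequality we may thus apply Fubini's theorem, which gives $\Cov(f(Z_{1\xi}),f(Z_{2\xi}))=\iint\psi(x)\psi(y)K_\xi(x,y)\diff x\diff y$. Consequently,
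\begin{equation}\label{eq:omega}
\lambda'\bm\Omega^{(\mb)}\lambda=\iint\psi(x)\psi(y)K^{(\mb)}(x,y)\diff x\diff y,
\end{equation}
with an absolutely convergent integral.

Let $\mu_T$ be the signed measure with density $\psi\ind_{[-T,T]}$. Lemma~\ref{lem:clt} shows that $\int_{-T}^T\psi\HH_r\diff x\dto\Nc(0,\sigma^2_\mb(\mu_T))$. By \eqref{eq:omega}, $\sigma^2_\mb(\mu_T)\to\lambda'\bm\Omega^{(\mb)}\lambda$ as $T\to\infty$. By Lemma~\ref{lem:mom},
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\E\Big|\int_{|x|>T}\psi\HH_r\diff x\Big|=0.
\]
These three facts imply $\int\psi\HH_r\diff x\dto\Nc(0,\lambda'\bm\Omega^{(\mb)}\lambda)$, see \cite[Theorem~3.2]{Bil99}. The asserted convergence follows from \eqref{eq:lin} and the Cram\'er--Wold device. Finally, letting $T\to\infty$ in the inequality $\sigma^2_\slb(\mu_T)\le\sigma^2_\db(\mu_T)$ of Lemma~\ref{lem:clt} gives $\bm\Omega^{(\slb)}\le_L\bm\Omega^{(\db)}$.
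\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pwm}]
The functions $g_1,g_2,g_3$ are smooth on $(-\infty,1)$. The logarithmic derivative of $g_1(\gamma)-1=\int_2^3t^{\gamma-1}\diff t\big/\int_1^2t^{\gamma-1}\diff t$ is a weighted mean of $\log t$ over $(2,3)$ minus a weighted mean over $(1,2)$. So $g_1'>0$, and $\phi$ is smooth. The substitution $\beta_k\mapsto a_r\beta_k+b_r/(k+1)$ preserves the domain of $\phi$ and turns $(\phi_1,\phi_2,\phi_3)$ into $(\phi_1,a_r\phi_2,a_r\phi_3+b_r)$. The vector in the corollary therefore equals $\sqrt{n/r}\,\{\phi((\tilde\beta_{r,k})_k)-\phi((\beta_k(G))_k)\}$. Now apply \eqref{eq:equiv}, Theorem~\ref{theo:pwm} and the delta method.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Conditions~\ref{cond:mda}--\ref{cond:mix} are assumed in the first three lemmas. The first one is known, see \cite[Lemma~5.1]{BS18} and \cite[Lemmas~2.4 and B.1--B.3]{BZ23}. We prove it by Leadbetter's clipping argument \cite{Lea74}. Clipping a fixed fraction of a block makes an auxiliary block length unnecessary.

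\begin{lemma}[Two block maxima]\label{lem:two}
For $s,t\ge0$ and $x,y\in\R$,
\[
\PP\big(Z_{r,1+\ip{rs}}\le x,\ Z_{r,1+\ip{rt}}\le y\big)\to G_{\gamma,|s-t|}(x,y).
\]
Moreover, $|J|^{-1}\sum_{j\in J}\|H_{r,j}-G\|_\infty\to0$.
\end{lemma}

\begin{proof}
For $c>0$ and $z\in\R$, Condition~\ref{cond:mda} gives
\[
\PP\Big(\max_{1\le i\le\ip{rc}}X_i\le a_rz+b_r\Big)\to G\Big(c^{-\gamma}\Big\{z-\frac{c^\gamma-1}\gamma\Big\}\Big)=G(z)^c.
\]
By monotonicity and continuity in $c$, the limit is the same for any number of terms asymptotic to $rc$. For $0\le u<v$, let $A(u,v;z)$ be the event that $Y_i\le a_rz+b_r$ for all $\ip{ru}<i\le\ip{rv}$. If $(u,v)$ contains no integer, these times lie in one season. Under both schemes, we then have $\PP(A(u,v;z))\to G(z)^{v-u}$.

The event in the lemma is $A(s,s+1;x)\cap A(t,t+1;y)$. Cut the time axis at $s,t,s+1,t+1$ and at the integers. The event becomes $\bigcap_{i=1}^dA(u_i,v_i;z_i)$, with disjoint intervals $(u_i,v_i)$ containing no integer. The levels $x$, $y$ and $x\wedge y$ are assigned total lengths $\xi$, $\xi$ and $1-\xi$, where $\xi=|s-t|\wedge1$.

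For small $\eps>0$, replace each $v_i$ by $v_i-\eps$. This changes the probability of the intersection by at most
\[
\sum_{i=1}^d\big\{G(z_i)^{v_i-u_i-\eps}-G(z_i)^{v_i-u_i}\big\}+o(1).
\]
The probability of the new intersection factorizes up to an error $d\,\alpha(\ip{r\eps})$; under (S2), factorize over the seasons first. This error vanishes, since $\alpha$ is nonincreasing and $\alpha(r_n)\to0$. Letting $n\to\infty$ and then $\eps\downarrow0$ gives the limit $\prod_iG(z_i)^{v_i-u_i}=G_{\gamma,|s-t|}(x,y)$.

Taking $s=t$ and $x=y$ shows that $H_{r,1+\ip{rs}}\to G$ pointwise, and hence uniformly, as $G$ is continuous. For disjoint blocks, the last assertion is the case $s=0$. For sliding blocks, integrate over $s\in[0,1)$ and use dominated convergence.
\end{proof}

The next lemma is proved by Bernstein's blocking method.

\begin{lemma}[Bounded linear functionals]\label{lem:clt}
For every finite signed Borel measure $\mu$ on $\R$,
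\[
\int\HH_r^{(\mb)}\diff\mu\dto\Nc\big(0,\sigma_\mb^2(\mu)\big),\qquad
\sigma^2_\mb(\mu)=\iint K^{(\mb)}(x,y)\diff\mu(x)\diff\mu(y).
\]
Moreover, $\sigma^2_\slb(\mu)\le\sigma^2_\db(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:edge}, it suffices to consider $\int\Sb_r\diff\mu=m^{-1/2}\sum_{h=1}^mV_h$, where
\[
V_h=\frac1{|J|}\sum_{j\in J}\int\big\{\ind(Z_{r,j+(h-1)r}\le x)-H_{r,j}(x)\big\}\diff\mu(x).
\]
The sequence $(V_h)$ is stationary, centered and bounded by the total variation of $\mu$, and $V_h$ depends only on seasons $h$ and $h+1$. By \eqref{eq:ibr}, $|\Cov(V_h,V_{h'})|\lesssim\alpha(r)=o(1/m)$ if $|h-h'|\ge3$. In particular,
\begin{equation}\label{eq:varD}
\Var\Big(\sum_{h\in D}V_h\Big)\lesssim|D|,\qquad D\subset\{1,\dots,m\}.
\end{equation}
For sliding blocks, the sum $\sum_{h=1}^5\Cov(V_3,V_h)$ over the remaining lags is the $\mu\otimes\mu$-integral of
\[
\int_2^3\int_0^5\Cov\big\{\ind(Z_{r,1+\ip{rs}}\le x),\ind(Z_{r,1+\ip{rt}}\le y)\big\}\diff t\diff s.
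\]
By Lemma~\ref{lem:two}, this bounded function converges to $\int_2^3\int_0^5K_{|s-t|}(x,y)\diff t\diff s=K^{(\slb)}(x,y)$. For disjoint blocks, set $s=2$ and sum over $t\in\{0,\dots,4\}$ instead, which gives the limit $K^{(\db)}(x,y)$. Hence, whenever $q=q_n\to\infty$ and $q\le m$,
\begin{equation}\label{eq:varq}
\frac1q\Var\Big(\sum_{h=1}^qV_h\Big)=\sum_{h=1}^5\Cov(V_3,V_h)+O\big(q^{-1}+m\alpha(r)\big)\to\sigma^2_\mb(\mu).
\end{equation}

Let $q=\ip{m^{1/3}}$, $p=\ip{m/(q+2)}$ and $W_l=m^{-1/2}\sum_{h=1}^qV_{(l-1)(q+2)+h}$ for $1\le l\le p$. These sums leave out $m-pq=o(m)$ of the $V_h$, whose contribution is negligible by \eqref{eq:varD}. The $W_l$ are identically distributed and depend on stretches of observations that are more than $r$ time steps apart. Repeated use of \eqref{eq:ibr} gives, for $u\in\R$,
\[
\big|\E[e^{\mathrm iu(W_1+\dots+W_p)}]-(\E[e^{\mathrm iuW_1}])^p\big|\le16\,p\,\alpha(r)\to0.
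\]
We may thus treat the $W_l$ as independent. Since $|W_l|\lesssim m^{-1/6}$ and $p\Var(W_1)\to\sigma_\mb^2(\mu)$ by \eqref{eq:varq}, Lindeberg's theorem gives the convergence.

The variances do not depend on the sampling scheme, so we may assume (S1) to compare them. Then every $\Sb_{r,j}$ has the law of $\Sb_{r,1}=\Sb_r^{(\db)}$. By \eqref{eq:avg} and the triangle inequality, $\|\int\Sb_r^{(\slb)}\diff\mu\|_2\le\|\int\Sb_r^{(\db)}\diff\mu\|_2$. Now use \eqref{eq:varq} with $q=m$.
\end{proof}

The following bound is what replaces the functional limit theorem in the proof of Theorem~\ref{theo:pwm}. The sandwich argument leading to \eqref{eq:unif} is taken from \cite[Lemma~B.5]{BZ23}.

\begin{lemma}[Pointwise second moments]\label{lem:mom}
Assume also Condition~\ref{cond:mom}. There is $\kappa>1$ such that
\[
\E\big[\HH_r(x)^2\big]+\E\big[\hat H_r(x)\{1-\hat H_r(x)\}\big]\lesssim(1+|x|)^{-2\kappa},\qquad x\in\R.
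\]
In particular, $\E|\HH_r(x)|\lesssim(1+|x|)^{-\kappa}$, which is integrable.
\end{lemma}

\begin{proof}
Every block is covered by two seasons and contains $\ip{r/2}$ consecutive times from one season. So $Z_{r,j}$ is at most the maximum of two variables distributed as $Z_r$, and at least a variable distributed as $(a_{\ip{r/2}}Z_{\ip{r/2}}+b_{\ip{r/2}}-b_r)/a_r$. Conditions~\ref{cond:mda} and~\ref{cond:mom} give
\begin{equation}\label{eq:unif}
\sup_j\E|Z_{r,j}|^{2+\nu}\lesssim1.
\end{equation}
Fix $x$. Let $A_j=\{Z_{r,j}\le x\}$ if $x<0$, and $A_j=\{Z_{r,j}>x\}$ otherwise. By Markov's inequality,
\[
\PP(A_j)\lesssim\tau:=(1+|x|)^{-(2+\nu)}.
\]
As $\hat H_r(x)\{1-\hat H_r(x)\}\le N^{-1}\sum_{j\in I}\ind_{A_j}$, the second expectation in the lemma is $\lesssim\tau$.

Next, $|\Cov(\ind_{A_i},\ind_{A_j})|$ is always at most $\PP(A_j)$, and it is at most $\alpha(r)$ if $|i-j|\ge2r$. The pairs with $|i-j|<2r$ make up a proportion $O(1/m)$ of $I^2$. Hence, by Condition~\ref{cond:mix},
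\[
\Var(\HH_r(x))\lesssim\tau+m\min\{\alpha(r),\tau\}
\le\tau+m\,\alpha(r)^{\frac1{1+\omega}}\tau^{\frac\omega{1+\omega}}
\lesssim\tau^{\frac\omega{1+\omega}}.
\]
Finally, the differences $H_{r,j}(x)-\bar H_r(x)$ are $O(\tau)$ and sum to zero over $j\in I^+$. Since $|I^+\setminus I|<|J|$, we get $|\E[\HH_r(x)]|\lesssim\sqrt m\,|J|\tau/N\lesssim\tau$. The lemma follows with $2\kappa=(2+\nu)\omega/(1+\omega)$, which exceeds $2$ precisely when $\nu>2/\omega$.
\end{proof}

The last lemma is needed only for Theorem~\ref{theo:emp}. It uses the finite case of Berbee's coupling \cite{Ber79}, after a discretization in the spirit of \cite{Bra83}. Recall $w_\delta$ and $e_p(\delta)$ from the proof of that theorem.

\begin{lemma}[Comparison with an independent sample]\label{lem:coup}
Let $U_1,\dots,U_p$ be standard uniform, with $|\PP(A\cap B)-\PP(A)\PP(B)|\le a$ for all $i$, $A\in\sigma(U_1,\dots,U_{i-1})$ and $B\in\sigma(U_i)$. Let $\VV(u)=p^{-1/2}\sum_{i=1}^p\{\ind(U_i\le u)-u\}$. Then, for $L\in\N$ and $\delta>0$,
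\[
\E[w_\delta(\VV)]\le e_p(\delta+2/L)+2\sqrt p\,(1/L+La).
\]
\end{lemma}

\begin{proof}
By monotonicity,
\[
\VV(\ip{Lu}/L)-\sqrt p/L\le\VV(u)\le\VV(\lceil Lu\rceil/L)+\sqrt p/L.
\]
So $w_\delta(\VV)$ is at most $2\sqrt p/L$ plus the $(\delta+2/L)$-modulus of $\VV$ on the grid $\{0,1/L,\dots,1\}$. On this grid, $\VV$ is unchanged if $U_i$ is replaced by $U_i'=\lceil LU_i\rceil/L$.

For $1\le l\le L$, the centered variable $\Delta=\PP(U_i'=l/L\mid U_1',\dots,U_{i-1}')-1/L$ satisfies $\E|\Delta|=2\E[\Delta\ind(\Delta>0)]\le2a$. The expected total variation distance between the conditional law of $U_i'$ and the uniform law on $\{1/L,\dots,1\}$ is therefore at most $La$. Generate pairs $(U_i',U_i^*)$ successively, drawing each from a maximal coupling of these two laws given the earlier pairs. Then $(U_i')_i$ keeps its joint law, the $U_i^*$ are independent and uniform on $\{1/L,\dots,1\}$, and $\PP(U_i'\ne U_i^*)\le La$. The expected supremum distance between the two empirical processes is at most $\sqrt p\,La$. On the grid, the process of the $U_i^*$ is distributed as that of $p$ independent standard uniform variables, and the claim follows.
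\end{proof}

\end{document}
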